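\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}

\begin{document}
\title[Greedy Riesz sequences on fractal measures]{Greedy Riesz sequences of exponentials on fractal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Dutkay, Han and Weber provides, for the invariant measure of an integral affine iterated function system, a Riesz basic sequence of exponentials whose frequency set has positive Beurling dimension. We give a short, self-contained proof in full generality. The frequencies are selected one at a time by an averaging argument, and no coding theory or Kadison--Singer theorem is needed.
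\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Jorgensen and Pedersen \cite{JP98} discovered that the exponentials $e_\lambda(x):=e^{2\pi i\lambda\cdot x}$ behave very differently on two similar fractals:
\begin{enumerate}
\item for the Cantor measure of scale four, an orthonormal basis can be selected from them;
\item for the middle third Cantor measure $\nu$, no three of them are mutually orthogonal.
\end{enumerate}
Dutkay, Han and Weber \cite{DHW11} showed that $\nu$, and every other measure of the same kind, still carries a large Riesz basic sequence of exponentials. The purpose of this note is to give a simpler proof of their theorem. We first recall the notions that appear in it.

\begin{definition}
Let $\gamma$ be a Borel probability measure on $\br^d$. A set $\Lambda=\{\lambda_n\}\subset\br^d$ is a \emph{Riesz basic spectrum} for $\gamma$ if, for some constants $0<A_1\le A_2<\infty$ and all finitely supported complex sequences $(c_n)$,
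\[
A_1\sum_n|c_n|^2\le\Big\|\sum_n c_ne_{\lambda_n}\Big\|_{L^2(\gamma)}^2\le A_2\sum_n|c_n|^2 .
\]
If only the upper estimate is required, one speaks of a \emph{Bessel spectrum}.
\end{definition}

\begin{definition}[\cite{CKS08}]
For a discrete set $\Lambda\subset\br^d$ and $r>0$, put
\[
\mathcal D_r^+(\Lambda):=\limsup_{h\to\infty}\ \sup_{x\in\br^d}\frac{\#\big(\Lambda\cap(x+[-h,h]^d)\big)}{h^r}.
\]
The \emph{Beurling dimension} of $\Lambda$ is $\dim^+(\Lambda):=\sup\{r>0:\mathcal D_r^+(\Lambda)>0\}$.
\end{definition}

\begin{definition}\label{defifs}
Let $R$ be a $d\times d$ integer matrix which is \emph{expansive}, meaning that all its eigenvalues have modulus greater than $1$, and write $S:=R^T$. Take a finite set $B\subset\bz^d$ with $\#B\ge2$, and weights $p_b>0$ with $\sum_{b\in B}p_b=1$. By \cite{Hut81}, exactly one compactly supported Borel probability measure $\mu=\mu_{B,p}$ satisfies
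\begin{equation}\label{eqinv}
\int f\,d\mu=\sum_{b\in B}p_b\int f\big(R^{-1}(y+b)\big)\,d\mu(y)
\end{equation}
for every continuous $f$. It is called the \emph{invariant measure} of the iterated function system $\tau_b(y)=R^{-1}(y+b)$, $b\in B$.
\end{definition}

For these measures, sparseness alone does not give even a Bessel spectrum. It is shown in \cite{DHSW11} that the powers of $3$ fail to be one for $\nu$, and also that every Bessel spectrum for $\nu$ has Beurling dimension at most $\log 2/\log 3$. Much of the interest in such spectra came from the question of whether $\nu$ has a frame of exponentials, which has recently been answered in the negative \cite{DLT26,FSW26}.

We know of two earlier constructions of Riesz basic spectra of positive dimension. The original one \cite{DHW11} writes frequencies as words in a high power of $S$, with digits chosen to withstand the perturbation caused by the lower digits. It bounds the inner product of two exponentials in terms of the Hamming distance of their words. It then obtains error-correcting codes from the Gilbert--Varshamov bound and an entropy estimate, concatenates codes of geometrically growing length, and applies Schur's test. The second construction, by Dutkay, Emami and Lai \cite{DEL21}, reaches the largest possible Beurling dimension for self-similar measures with equal weights and no overlap. It depends on the solution of the Kadison--Singer problem \cite{MSS15}.

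Our proof has the generality of \cite{DHW11} and, like that paper, does not aim at the best dimension. We exhibit a list of $2^k$ candidate frequencies whose exponentials have, on average, exponentially small inner product with \emph{any} given exponential. We then take $k$ of order $\log n$, and let $\lambda_n$ be a candidate that does at least as well as the average against $\lambda_1,\dots,\lambda_{n-1}$.

The ingredients have the following sources. The description of the set where $|m|=1$ in Lemma \ref{lemv}, and the plan of making the Gram matrix close to the identity, come from \cite{DHW11}. The induction in Lemma \ref{lemavg} is a two-digit, matrix version of a known way to bound $\ell^1$ sums of Fourier coefficients of missing-digit measures; see Chow, Varj\'u and Yu \cite[Section 4.1]{CVY24}. Greedy selection is the idea behind Gilbert's bound \cite{Gil52}. The simplification comes from applying it directly to the exponentials, so that no codes have to be built or joined together.

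\section{Spectra of Polynomial Growth}

The following is \cite[Theorem 2.1]{DHW11}.

\begin{theorem}\label{thmain}
Let $R$, $B$ and $(p_b)_{b\in B}$ be as in Definition \ref{defifs}, with $0\in B$. There is an infinite Riesz basic spectrum $\Lambda$ for $\mu=\mu_{B,p}$ with $\dim^+(\Lambda)>0$.
\end{theorem}

We need two lemmas. Set
\[
\widehat\mu(x):=\int e_x\,d\mu,\qquad m(x):=\sum_{b\in B}p_be^{2\pi i b\cdot x}.
\]
Then $|\widehat\mu|\le\widehat\mu(0)=1$ and $\langle e_\lambda,e_{\lambda'}\rangle_{L^2(\mu)}=\widehat\mu(\lambda-\lambda')$. Taking $f=e_{Sx}$ in \eqref{eqinv} gives
\begin{equation}\label{eqsc}
\widehat\mu(Sx)=m(x)\,\widehat\mu(x),\quad(x\in\br^d).
\end{equation}

\begin{lemma}\label{lemv}
There are $v\in\bq^d$ and $0<\theta<1$ such that $Sv,S^2v,\dots$ are periods of $m$, and
\begin{equation}\label{eqtheta}
|m(x)|+|m(x+v)|\le2\theta,\quad(x\in\br^d).
\end{equation}
\end{lemma}

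\begin{proof}
For $b\in B\setminus\{0\}$, the vectors $R^{-j}b$ are nonzero and tend to $0$. Hence there is a least $\ell\ge1$ with $R^{-\ell}B\not\subset\bz^d$. Choose $b_0\in B$ and $z\in\bz^d$ with $(R^{-\ell}b_0)\cdot z\notin\bz$, and put $v:=S^{-\ell}z$. Then $b_0\cdot v\notin\bz$. On the other hand, by the minimality of $\ell$,
\[
b\cdot S^jv=(R^{j-\ell}b)\cdot z\in\bz,\quad(b\in B,\ j\ge1),
\]
so these vectors $S^jv$ are periods of $m$.

If $|m(x)|=1$, then the numbers $e^{2\pi ib\cdot x}$, $b\in B$, all coincide. Since $0\in B$, this forces $b_0\cdot x\in\bz$, which cannot hold at both $x$ and $x+v$. Thus the continuous $\bz^d$-periodic function $|m(x)|+|m(x+v)|$ is everywhere less than $2$. Let $2\theta$ be its maximum.
\end{proof}

The candidate frequencies are
\[
t_\omega:=\omega_1Sv+\omega_2S^2v+\dots+\omega_kS^kv,\quad(\omega\in\{0,1\}^k),
\]
with $t_\omega=0$ when $k=0$. Each of them is a period of $m$.

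\begin{lemma}\label{lemavg}
For every $k\ge0$ and every $x\in\br^d$,
\[
\frac1{2^k}\sum_{\omega\in\{0,1\}^k}|\widehat\mu(x+t_\omega)|\le\theta^k .
\]
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=0$ is $|\widehat\mu|\le1$. For $k\ge1$, write $x=Sy$ and $\omega=(a,\omega')$, with $a\in\{0,1\}$ and $\omega'\in\{0,1\}^{k-1}$. Then $x+t_\omega=S(y+av+t_{\omega'})$. Since $t_{\omega'}$ is a period of $m$, \eqref{eqsc} gives
\[
|\widehat\mu(x+t_\omega)|=|m(y+av)|\,|\widehat\mu(y+av+t_{\omega'})|.
\]
By the induction hypothesis at the point $y+av$, the average of this over $\omega'$ is at most $|m(y+av)|\,\theta^{k-1}$. Now average over $a$ and use \eqref{eqtheta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Let $k_n:=\lceil 3\log n/\log(1/\theta)\rceil$, so that $\theta^{k_n}\le n^{-3}$. Put $\lambda_1:=0$, and suppose that $\lambda_1,\dots,\lambda_{n-1}$ have been chosen. By Lemma \ref{lemavg}, the average of $\sum_{j<n}|\widehat\mu(t_\omega-\lambda_j)|$ over $\omega\in\{0,1\}^{k_n}$ is at most $(n-1)\theta^{k_n}$. So one of these $t_\omega$, which we call $\lambda_n$, satisfies
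\begin{equation}\label{eqgreedy}
\sum_{j<n}|\widehat\mu(\lambda_n-\lambda_j)|\le\frac{n-1}{n^3}\le\frac1{n(n+1)}.
\end{equation}
Let $\Lambda:=\{\lambda_n:n\ge1\}$. The $\lambda_n$ are distinct, by \eqref{eqgreedy} and $\widehat\mu(0)=1$. They form a discrete set, since they lie in $q^{-1}\bz^d$, where $q$ is a common denominator of the coordinates of $v$.

Let $(c_n)$ be finitely supported with $\sum_n|c_n|^2=1$. Then $2|c_jc_n|\le1$ for $j<n$. Expanding the square and using \eqref{eqgreedy}, we get
\[
\bigg|\,\Big\|\sum_nc_ne_{\lambda_n}\Big\|_{L^2(\mu)}^2-1\bigg|
\le\sum_{n\ge2}\sum_{j<n}2|c_jc_n|\,|\widehat\mu(\lambda_n-\lambda_j)|
\le\sum_{n\ge2}\frac1{n(n+1)}=\frac12 .
\]
Hence $\Lambda$ is a Riesz basic spectrum, with $A_1=1/2$ and $A_2=3/2$.

Finally, the Euclidean operator norm $\|S\|$ exceeds $1$, because $S$ is expansive. Summing a geometric series, we find a constant $C>0$, independent of $n$, such that
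\[
\|\lambda_n\|\le\|v\|\sum_{j=1}^{k_n}\|S\|^j\le Cn^s,\qquad\text{where }s:=\frac{3\log\|S\|}{\log(1/\theta)}>0.
\]
For $h=Cn^s$, the cube $[-h,h]^d$ therefore contains the $n=(h/C)^{1/s}$ points $\lambda_1,\dots,\lambda_n$. Thus $\mathcal D^+_{1/s}(\Lambda)\ge C^{-1/s}$, and $\dim^+(\Lambda)\ge1/s>0$.
\end{proof}

\begin{remark}
The spectrum built in \cite{DHW11} lies in $\bz^d$, and this can be arranged here too. With $\ell$ as in the proof of Lemma \ref{lemv}, we have $S^{\ell-1}\Lambda\subset\bz^d$. Since $|\widehat\mu(Sx)|\le|\widehat\mu(x)|$ by \eqref{eqsc}, the points $S^{\ell-1}\lambda_n$ still satisfy \eqref{eqgreedy}, and their norms are still $O(n^s)$.
\end{remark}

To close, let us see what the construction gives for the middle third Cantor measure $\nu$. Here $R=3$, $B=\{0,2\}$ and $|m(x)|=|\cos2\pi x|$. We may take $v=1/3$ and $\theta=\sqrt3/2$, because $|\cos u\pm\cos(u+2\pi/3)|\le\sqrt3$ for both signs. The candidates $t_\omega$ are then the nonnegative integers whose ternary digits are all $0$ or $1$, and $s=3\log3/\log(2/\sqrt3)<23$. The greedy rule thus selects from these integers a Riesz basic spectrum for $\nu$ of Beurling dimension greater than $1/23$.

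\end{document}
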